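\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\UC}{{\partial\mathbb D}}
\newcommand{\UH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathfrak U}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\id}{\mathsf{id}}
\newcommand{\anglim}{\angle\lim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
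\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\begin{document}

\title[Parametric representations and arbitrary sets of fixed points]{Parametric representations of univalent self-maps of the unit disk with an arbitrary set of boundary fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gumenyuk proved that the univalent self-maps of the unit disk with a given finite set of boundary regular fixed points, with or without a given Denjoy\,--\,Wolff point, form the reachable set of a Loewner\,--\,Kufarev system whose controls range over a convex cone. We prove this for arbitrary sets of boundary regular fixed points, and then examine whether regularity is needed. Every univalent self-map embeds in a continuous evolution family that keeps its Denjoy\,--\,Wolff point~$\tau$ and all its boundary fixed points, of which there may be uncountably many. The family can be chosen to solve a Loewner\,--\,Kufarev equation if one of the fixed points other than~$\tau$ is regular, or if $\tau$ lies on the circle and the fixed points do not accumulate at it. Two examples show that in general this is impossible, wherever $\tau$ lies.
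\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Loewner's method~\cite{Loewner} describes univalent self-maps of the unit disk~$\D$ through a differential equation. Its classical form is the following; see \cite[Problem~3 on p.\,164]{Pom1} or \cite[pp.\,69--70]{Aleksandrov}.

\begin{result}\label{TH_classical}
The univalent maps $\phi:\D\to\D$ with $\phi(0)=0$ and $\phi'(0)>0$ are exactly the maps $z\mapsto w_z(T)$, $T\ge0$, obtained by solving
$$
\frac{dw_z}{dt}=-w_z\,p(w_z,t),\qquad w_z(0)=z,
$$
where $p(w,t)$ is holomorphic in $w\in\D$, measurable in $t\ge0$, and satisfies $\Re p>0$, $p(0,t)=1$.
\end{result}

Thus a non-linear class of maps is parametrized by a convex set of controls. One may look for a similar description of any semigroup~$\Sg$ of univalent self-maps, using as controls the generators of the one-parameter semigroups contained in~$\Sg$. This programme was developed by Goryainov; see his survey~\cite{GorSurvey}. Its hard part is an embedding problem: a given $\phi\in\Sg$ has to be joined to the identity by a flow whose transition maps all lie in~$\Sg$.

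For semigroups defined by boundary fixed points the following is known. Goryainov~\cite{GorBRFP} treated one interior and one boundary regular fixed point. Bracci, Contreras, D\'\i az-Madrigal and Gumenyuk~\cite{BCDG} solved the embedding problem for one boundary regular fixed point. Gumenyuk~\cite{G1} dealt with finitely many boundary regular fixed points and an interior Denjoy\,--\,Wolff point, and in~\cite{G2} he settled all the remaining cases with finitely many regular fixed points. Applications to extremal problems are given in \cite{GP,CDG}. To our knowledge, \cite[Theorem~1]{G2} is the most general result of this kind so far.

A univalent self-map, however, may have a dense set of boundary regular fixed points, and it may have many more non-regular ones. Indeed, by a recent theorem of Bracci, Contreras and D\'\i az-Madrigal \cite[Theorem~1.2]{BCD26}, every $G_\delta$ subset of~$\UC$ of logarithmic capacity zero is the set of boundary fixed points of a one-parameter semigroup. It is therefore natural to ask whether finiteness and regularity are needed. We show that finiteness is not. Regularity is not needed for embedding in a \emph{continuous} flow, and one repelling regular fixed point is enough to make the flow absolutely continuous. Without such a point, an absolutely continuous flow may fail to exist.

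Two ideas in our proofs are taken from \cite{G1,G2}: to enlarge $\phi(\D)$ independently in the sectors between consecutive fixed points, and to control the motion of these points by versions of Loewner's Lemma. In those papers the parameters are then eliminated one at a time. We use Brouwer's Fixed Point Theorem instead, to split $\phi$ into two factors of prescribed size. A length\,--\,area estimate shows that contact points, regular or not, depend continuously on the factors, and this allows us to pass to arbitrary sets by compactness. The theorems of \cite{G1,G2} are not used.

\section{Main results}
We keep the notation of~\cite{G2}; definitions are recalled in Section~\ref{S_prelim}. Let $\U$ be the semigroup of all univalent self-maps of~$\D$. For $\tau\in\overline\D$, let $\U_\tau$ consist of the identity map~$\id$ and the elements of~$\U$ with Denjoy\,--\,Wolff point~$\tau$. For $F\subset\UC$, let $\U[F]$ consist of those $\phi\in\U$ that have a boundary regular fixed point at each point of~$F$, and put $\U_\tau[F]:=\U_\tau\cap\U[F]$.

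\begin{theorem}\label{TH_main}
Let $F\subset\UC$ be an arbitrary set, let $\tau\in\overline\D$, and let $\Sg=\U[F]$ or $\Sg=\U_\tau[F]$. Then $\Sg$ admits Loewner-type parametric representation. That is, there is a convex cone $\cM_\Sg$ of Herglotz vector fields such that:
\begin{itemize}
\item[(i)] if $G\in\cM_\Sg$, then for a.e. $t\ge0$ the function $G(\cdot,t)$ generates a one-parameter semigroup contained in~$\Sg$;
\item[(ii)] every $\phi\in\Sg$ equals $\varphi^G_{0,1}$ for some $G\in\cM_\Sg$, where $(\varphi^G_{s,t})$ is the evolution family of~$G$;
\item[(iii)] $(\varphi^G_{s,t})\subset\Sg$ for every $G\in\cM_\Sg$.
\end{itemize}
\end{theorem}

\begin{remark}\label{RM_cone}
If $F$ is uncountable, then $\Sg=\{\id\}$ and we take $\cM_\Sg=\{0\}$. Otherwise $\cM_{\U[F]}$ is the set of all Herglotz vector fields~$G$ such that, for each $\sigma\in F$, the limit $G'(\sigma,t):=\anglim_{z\to\sigma}G(z,t)/(z-\sigma)$ exists finitely for a.e.~$t$ and is locally integrable in~$t$. For $\cM_{\U_\tau[F]}$ we require in addition that $G(\cdot,t)$ be of the form~\eqref{EQ_BP}, with the given~$\tau$, for a.e.~$t$.

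For every countably infinite~$F$ both semigroups are non-trivial. Indeed, as in \cite[Example~3.1]{G1}, they contain the one-parameter semigroup generated by
$$
(\tau-z)(1-\overline\tau z)\Big(\sum_j 2^{-j}\,\frac{\sigma_j+z}{\sigma_j-z}\Big)^{-1},\qquad \{\sigma_1,\sigma_2,\ldots\}=F\setminus\{\tau\}.
$$
\end{remark}

Theorem~\ref{TH_main} is deduced from the following embedding theorem. In it, $F$ may be the set of \emph{all} boundary fixed points of~$\phi$ other than~$\tau$.

\begin{theorem}\label{TH_embed}
Let $\phi\in\U_\tau\setminus\{\id\}$, $\tau\in\overline\D$, and let $F\subset\UC\setminus\{\tau\}$ be any non-empty set of boundary fixed points of~$\phi$, regular or not. Then there is a continuous evolution family $(\varphi_{s,t})\subset\U_\tau$ with $\varphi_{0,1}=\phi$ such that each $\sigma\in F$ is a boundary fixed point of every~$\varphi_{s,t}$, and a regular one if it is regular for~$\phi$.

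Moreover, $(\varphi_{s,t})$ can be chosen to be an evolution family of order~$\infty$ in each of the following cases:
\begin{itemize}
\item[(A)] at least one point of~$F$ is a regular fixed point of~$\phi$;
\item[(B)] $\tau\in\UC\setminus\overline F$.
\end{itemize}
\end{theorem}

By case~(B), the embedding theorem \cite[Theorem~2]{G2}, in which $F$ is finite and $\tau\in\UC$, remains true for non-regular fixed points. One might hope that conditions (A) and~(B) can be dropped altogether. This is false, and both requirements in~(B) are essential.

\begin{theorem}\label{TH_examples}
{\rm(i)} There is $\phi\in\U_0$ with a boundary fixed point at~$1$ such that, for every evolution family $(\varphi_{s,t})$ with $\varphi_{0,1}=\phi$, the function $[0,1]\ni t\mapsto\varphi_{0,t}(1)\in\UC$ has unbounded variation. In particular, it is not constant.

{\rm(ii)} There are $\phi\in\U_1$ and a countable set $F\subset\UC\setminus\{1\}$ of boundary fixed points of~$\phi$, accumulating only at~$1$, such that no evolution family $(\varphi_{s,t})\subset\U_1$ with $\varphi_{0,1}=\phi$ fixes all the points of~$F$.
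\end{theorem}

Hence Theorem~\ref{TH_main} becomes false, for $\U[F]$ and for $\U_\tau[F]$ with any~$\tau$, if the word ``regular'' is deleted from the definition of these classes. Part~(i) should also be compared with \cite[Theorem~3.5]{BCDG}, by which the trajectory of a \emph{regular} contact point of an evolution family is locally absolutely continuous.

Section~\ref{S_div} studies the boundary behaviour of factors of a univalent self-map, and Section~\ref{S_lemmas} constructs chains of such factors. The three theorems are proved in Section~\ref{S_proofs}.

\section{Preliminaries}\label{S_prelim}
Spaces of holomorphic maps carry the topology of locally uniform convergence. For distinct $\sigma,\sigma'\in\UC$, we write $(\sigma,\sigma')$ for the open arc running counter-clockwise from $\sigma$ to~$\sigma'$. The harmonic measure of an arc~$L$ at~$z$ is denoted by $\omega(z,L)$, and the conformal radius of a domain~$\Omega$ at~$w$ by $\rad(\Omega,w)$.

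\subsection{Contact points and fixed points}
General references are \cite[\S\S1.2, 1.3]{Abate} and \cite[Chapter~4]{Pom2}. Let $f:\D\to\D$ be holomorphic.

\begin{definition}
We call $\sigma\in\UC$ a \textsl{contact point} of~$f$ if $f(\sigma):=\anglim_{z\to\sigma}f(z)$ exists and lies on~$\UC$, and a \textsl{boundary fixed point} if moreover $f(\sigma)=\sigma$. Such a point is \textsl{regular} if the angular derivative $f'(\sigma)$ is finite.
\end{definition}

By Lindel\"of's Theorem, a limit of~$f$ along a curve in~$\D$ ending at~$\sigma$ is also its angular limit. By the Julia\,--\,Wolff\,--\,Carath\'eodory Theorem, $\sigma$ is a regular contact point if and only if $\liminf_{z\to\sigma}(1-|f(z)|)/(1-|z|)<+\infty$, and then
\begin{equation}\label{EQ_Julia}
|f'(\sigma)|=\sup_{z\in\D}\ \frac{|f(\sigma)-f(z)|^2}{1-|f(z)|^2}\cdot\frac{1-|z|^2}{|\sigma-z|^2}>0.
\end{equation}
The Chain Rule holds at regular contact points. At a boundary regular fixed point the \textsl{multiplier} $f'(\sigma)$ is positive.

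If $f\neq\id$, then exactly one point $\tau\in\overline\D$ is either an interior fixed point of~$f$ or a boundary regular fixed point with $f'(\tau)\le1$. This is the \textsl{Denjoy\,--\,Wolff point}. The other boundary regular fixed points have multipliers greater than~$1$, and by the Cowen\,--\,Pommerenke inequalities \cite[Theorem~4.1]{CP} there are at most countably many of them.

We often transfer maps to the upper half-plane~$\UH$ without changing notation. A \textsl{Pick function} is a holomorphic function~$P$ in~$\UH$ with $\Im P\ge0$. Every holomorphic $f:\UH\to\UH$ can be written as $f(z)=\beta z+P(z)$, where $\beta:=\anglim_{z\to\infty}f(z)/z\ge0$ and $P$ is a Pick function. The point $\infty$ is a regular fixed point if and only if $\beta>0$, and its multiplier is~$1/\beta$. In particular, $f-\id$ is a Pick function if $f\in\U_\infty$. By the Schwarz\,--\,Pick Lemma, for each compact $K\subset\UH$ there is $C_K$ such that all Pick functions satisfy
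\begin{equation}\label{EQ_Pick}
|P(z)|\le C_K|P(w)|,\qquad z,w\in K.
\end{equation}
A Pick function that extends continuously to an interval of~$\R$, with real values there, is either a real constant or strictly increasing on that interval.

\begin{remark}\label{RM_sectors}
Let $\sigma_1,\ldots,\sigma_n$, $n\ge2$, be contact points of $f\in\U$, listed counter-clockwise and having distinct images. Put $\sigma_{n+1}:=\sigma_1$ and $L_j:=(\sigma_j,\sigma_{j+1})$. The arcs $f([0,\sigma_j))$ meet only at $f(0)$ and leave this point in counter-clockwise order. By the Jordan Curve Theorem, the points $f(\sigma_j)$ are also in counter-clockwise order, and these arcs cut~$\D$ into $n$ Jordan domains. We denote by $S_f(L_j)$ the one adjacent to the arc $(f(\sigma_j),f(\sigma_{j+1}))$. It depends only on $f$ and~$L_j$, and it contains $f(r\zeta)$ for all $r\in(0,1)$ and $\zeta\in L_j$.
\end{remark}

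\subsection{One-parameter semigroups}
By the theorem of Berkson and Porta~\cite{BP}, the infinitesimal generators of one-parameter semigroups of holomorphic self-maps of~$\D$ are exactly the functions
\begin{equation}\label{EQ_BP}
G(z)=(\tau-z)(1-\overline\tau z)p(z),
\end{equation}
where $\tau\in\overline\D$ and $p$ is holomorphic in~$\D$ with $\Re p\ge0$. The semigroup generated by~\eqref{EQ_BP} lies in~$\U_\tau$. It lies in $\U[\{\sigma\}]$ if and only if $\anglim_{z\to\sigma}G(z)/(z-\sigma)$ exists finitely \cite[Theorem~1]{CDP}. The set of all generators is a convex cone \cite[Corollary~1.4.15]{Abate}.

\subsection{Loewner Theory}
\begin{definition}[\cite{BCM}]
A \textsl{Herglotz vector field} is a function $G:\D\times[0,+\infty)\to\C$, measurable in~$t$, such that $G(\cdot,t)$ is an infinitesimal generator for a.e.~$t$ and, for each compact $K\subset\D$, the function $t\mapsto\sup_K|G(\cdot,t)|$ has a locally integrable majorant.

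An \textsl{evolution family} is a family $(\varphi_{s,t})_{t\ge s\ge0}$ of holomorphic self-maps of~$\D$ such that:
\begin{itemize}
\item[EF1.] $\varphi_{s,s}=\id$;
\item[EF2.] $\varphi_{s,t}=\varphi_{u,t}\circ\varphi_{s,u}$ for $s\le u\le t$;
\item[EF3.] for each $z\in\D$ and $T>0$ there is $\kappa\in L^1[0,T]$ with $|\varphi_{s,t}(z)-\varphi_{s,u}(z)|\le\int_u^t\kappa$ for $s\le u\le t\le T$.
\end{itemize}
It is of \textsl{order~$\infty$} if $\kappa$ can always be taken bounded.
\end{definition}

A family in~$\U$ that satisfies EF1 and EF2 and depends continuously on $(s,t)$ is called a \textsl{continuous evolution family}; cf.~\cite{HHY}. The term ``evolution family'' without this adjective always includes~EF3.

\begin{result}\label{TH_known}
{\rm(1) \cite[Theorem~1.1, Corollary~6.3]{BCM}} For every Herglotz vector field~$G$, the problem
$$
\frac{d}{dt}\varphi_{s,t}(z)=G\big(\varphi_{s,t}(z),t\big),\qquad\varphi_{s,s}(z)=z,
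$$
defines an evolution family $(\varphi^G_{s,t})\subset\U$. Every evolution family arises in this way.

{\rm(2) \cite[Theorem~6.7, Corollary~7.2]{BCM}} We have $(\varphi^G_{s,t})\subset\U_\tau$ if and only if $G(\cdot,t)$ has the form~\eqref{EQ_BP}, with this~$\tau$, for a.e.~$t$.

{\rm(3) \cite[Theorem~1.1]{BCDG}} We have $(\varphi^G_{s,t})\subset\U[\{\sigma\}]$ if and only if $G'(\sigma,t)$ exists finitely for a.e.~$t$ and is locally integrable.

{\rm(4) \cite[Theorem~1.2]{BCDG}} For every $\phi\in\U[\{\sigma\}]$ there is an evolution family $(\varphi_{s,t})\subset\U[\{\sigma\}]$ with $\varphi_{0,1}=\phi$ and $\varphi_{s,t}'(\sigma)=\phi'(\sigma)^{t-s}$.
\end{result}

Convergence of simply connected domains $\Omega_n\to\Omega$ with a common base point means kernel convergence: each point of~$\Omega$ has a neighbourhood lying in~$\Omega_n$ for large~$n$, and each point of $\partial\Omega$ is a limit of points $w_n\in\partial\Omega_n$. It is equivalent to convergence of the normalized Riemann maps \cite[Theorem~1.8]{Pom2}.

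\begin{remark}\label{RM_Dt}
For every $\phi\in\U$ there is a continuous non-decreasing family of simply connected domains $(D_t)_{t\in[0,1]}$ with $D_0=\phi(\D)$ and $D_1=\D$. Indeed, after composing $\phi$ with automorphisms we have $\phi=\varphi_{0,T}$ for the flow in Theorem~\ref{TH_classical}, and we take $D_t:=\varphi_{tT,T}(\D)$.
\end{remark}

\section{Contact points and divisors}\label{S_div}
Let $\phi\in\U$. We call $f\in\U$ a \textsl{divisor} of~$\phi$ if $\phi(\D)\subset f(\D)$, and denote the set of all divisors by~$\cD(\phi)$. Each divisor gives a factorization
$$
\phi=f\circ\psi_f,\qquad \psi_f:=f^{-1}\circ\phi\in\U,
$$
and the \textsl{cofactor} $\psi_f$ depends continuously on~$f$. To get the same for its boundary values we use a variant of Wolff's length\,--\,area estimate; cf. \cite[Chapter~2]{Pom2}.

\begin{lemma}\label{LM_length}
Let $f\in\U$, $w\in\C\setminus f(\D)$ and $0<\varepsilon<d\le|f(0)-w|$. Let $C\subset\D$ be a connected set such that for each $z\in C$ the curve $f([0,z])$ meets the disk $\{\zeta:|\zeta-w|\le\varepsilon\}$. Then $\diam C\le18/\sqrt{\log(d/\varepsilon)}$.
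\end{lemma}
\begin{proof}
Let $\lambda(r)$ be the length of $\Lambda_r:=\{z:|f(z)-w|=r\}$. By the Cauchy\,--\,Schwarz inequality,
$$
\int_\varepsilon^d\frac{\lambda(r)^2}{r}\,dr\le2\pi\iint_{f(\D)}|(f^{-1})'|^2=2\pi^2 .
$$
Choose $r\in(\varepsilon,d)$ with $\lambda:=\lambda(r)\le\pi\sqrt{2/\log(d/\varepsilon)}$. It suffices to show that $\diam C\le4\lambda$, and we may assume that $\lambda<1/2$.

Since $f(\D)$ is simply connected and omits~$w$, it does not contain the whole circle $|\zeta-w|=r$. So the components of~$\Lambda_r$ are arcs tending to~$\UC$, and $|z|\ge1-\lambda>1/2$ on~$\Lambda_r$. Hence the radial projection of~$\Lambda_r$ to~$\UC$ has length at most~$2\lambda$. Each segment $[0,z]$ with $z\in C$ meets~$\Lambda_r$. Therefore $|z|\ge1-\lambda$ on~$C$, and the radial projection of~$C$ is an arc of length at most~$2\lambda$. This gives $\diam C\le4\lambda$.
\end{proof}

For regular contact points, the next lemma without its continuity assertions is known; see \cite[Lemma~5.1]{G1} and \cite[Section~5]{G2}.

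\begin{lemma}\label{LM_contact}
Let $\sigma$ be a contact point of $\phi\in\U$, and let $f,g\in\cD(\phi)$ with $f(\D)\subset g(\D)$.
\begin{itemize}
\item[(a)] The point $\sigma$ is a contact point of~$\psi_f$, the point $\psi_f(\sigma)$ is a contact point of $f$ and of $g^{-1}\circ f$, and
$$
f\big(\psi_f(\sigma)\big)=\phi(\sigma),\qquad (g^{-1}\circ f)\big(\psi_f(\sigma)\big)=\psi_g(\sigma).
$$
\item[(b)] The map $f\mapsto\psi_f(\sigma)$ is continuous on~$\cD(\phi)$.
\item[(c)] If $\sigma$ is regular for~$\phi$, then all the contact points in~{\rm(a)} are regular, and $|\psi_f'(\sigma)|$ and $|f'(\psi_f(\sigma))|$ are continuous functions of $f\in\cD(\phi)$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{LM_length} with $w:=\phi(\sigma)$, $d:=1-|f(0)|$, $C:=\psi_f([r\sigma,\sigma))$ and $\varepsilon:=\sup_{r\le\rho<1}|\phi(\rho\sigma)-w|$. It shows that $\psi_f(r\sigma)$ has a limit~$\xi$ as $r\to1^-$, and that the convergence is locally uniform in $f\in\cD(\phi)$. Since $f(\psi_f(r\sigma))\to w\in\UC$, we have $\xi\in\UC$. By Lindel\"of's Theorem, $\psi_f(\sigma)=\xi$ and $f(\xi)=w$. This proves~(b) and the statements about $f$ and~$\psi_f$ in~(a).

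Suppose that $\sigma$ is regular, and write $z_r:=\psi_f(r\sigma)$. The product
$$
\frac{1-|f(z_r)|}{1-|z_r|}\cdot\frac{1-|z_r|}{1-r}=\frac{1-|\phi(r\sigma)|}{1-r}
$$
is bounded, and by the Schwarz\,--\,Pick Lemma both factors are bounded away from zero. So both are bounded, and the two contact points are regular. By (b) and~\eqref{EQ_Julia}, the positive functions $f\mapsto|\psi_f'(\sigma)|$ and $f\mapsto|f'(\psi_f(\sigma))|$ are lower semicontinuous. Their product is the constant $|\phi'(\sigma)|$, so both are continuous.

The statements about $g^{-1}\circ f$ follow by applying the above to the factorization $\psi_g=(g^{-1}\circ f)\circ\psi_f$.
\end{proof}

By~(a), $\psi_f$ takes distinct values at distinct boundary fixed points $\sigma,\sigma'$ of~$\phi$. For $L=(\sigma,\sigma')$ we put
$$
L^f:=\big(\psi_f(\sigma),\psi_f(\sigma')\big).
$$
For an open arc~$L$, let $\cC(L)$ be the set of all $\chi\in\U$ such that $|\chi(z)|\to1$ as $z$ tends to any point of~$L$. Such maps extend across~$L$ by reflection.

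\begin{lemma}\label{LM_arc}
Let $L=(\sigma,\sigma')$ and $\chi\in\cC(L)$, where $\sigma$ and $\sigma'$ are contact points of~$\chi$ with $\chi(\sigma)\ne\chi(\sigma')$.
\begin{itemize}
\item[(a)] The map $\chi$ is an orientation-preserving homeomorphism of~$L$ onto $(\chi(\sigma),\chi(\sigma'))$, and $\omega(\chi(z),\chi(L))\ge\omega(z,L)$ for all $z\in\D$.
\item[(b)] If $\chi=\chi_2\circ\chi_1$, where $\chi_1,\chi_2\in\U$ both fix $\sigma$ and~$\sigma'$, then $\chi_1,\chi_2\in\cC(L)$.
\end{itemize}
\end{lemma}
\begin{proof}
The reflected map is univalent, so it takes $L$ onto an open arc, preserving orientation. Thus $\chi$ has limits along~$L$ at both ends, and hence also along curves in~$\D$ running close enough to~$L$. By Lindel\"of's Theorem these limits are $\chi(\sigma)$ and~$\chi(\sigma')$. The bounded harmonic function $\omega(\chi(\cdot),\chi(L))-\omega(\cdot,L)$ has non-negative lower limits on $\UC\setminus\{\sigma,\sigma'\}$, so it is non-negative.

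In~(b), clearly $\chi_1\in\cC(L)$. By~(a), $\chi_1(L)=L$, and $\chi_1$ is conformal near~$L$. Hence $\chi_2=\chi\circ\chi_1^{-1}$ near~$L$, and $\chi_2\in\cC(L)$.
\end{proof}

\begin{lemma}\label{LM_local}
Let $\sigma\neq\sigma'$ be boundary fixed points of $\phi\in\U$, and put $L:=(\sigma,\sigma')$, $S:=S_\phi(L)$. If $f,g\in\cD(\phi)$, $f(\D)\subset g(\D)$ and $f(\D)\cap S=g(\D)\cap S$, then $g^{-1}\circ f\in\cC(L^f)$.
\end{lemma}
\begin{proof}
Let $S':=S_{\psi_f}(L)$. The connected set $f(S')$ does not meet $\partial S\cap\D=f(\partial S'\cap\D)$, and it meets~$S$ by Remark~\ref{RM_sectors}. So $f(S')\subset S$. If $z_n\to\zeta\in L^f$, then $z_n\in S'$ for large~$n$, and every limit point~$w$ of $(f(z_n))$ lies in $\overline S\setminus f(\D)$. As $\partial S\cap\D\subset f(\D)$, either $w\in\UC$ or $w\in S\setminus f(\D)$. In both cases $w\notin g(\D)$. Hence $|g^{-1}(f(z_n))|\to1$.
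\end{proof}

\section{Lemmas}\label{S_lemmas}
In this section $\tau=0$ or $\tau=1$, and $\sigma_*\in\UC\setminus\{\tau\}$ is fixed. Let $\phi\in\U_\tau$ be any map with $\phi(\sigma_*)=\sigma_*$. For a set~$E$ of boundary fixed points of~$\phi$ put
\begin{align*}
\cN(\phi)&:=\{f\in\cD(\phi):\ f,\psi_f\in\U_\tau,\ \psi_f(\sigma_*)=\sigma_*\},\\
\cN_E(\phi)&:=\{f\in\cN(\phi):\ \psi_f(\sigma)=\sigma\text{ for all }\sigma\in E\}.
\end{align*}
Both sets contain $\phi$ and~$\id$.

\begin{lemma}\label{LM_compact}
Let $\Omega$ be a simply connected domain with $\phi(\D)\subset\Omega\subset\D$, and let $\theta\in[0,1]$. There is a unique $f=f_{\Omega,\theta}\in\cN(\phi)$ such that $f(\D)=\Omega$ and, in case $\tau=1$, $\psi_f'(1)=\phi'(1)^\theta$. It depends continuously on $(\Omega,\theta)$. The sets $\cN(\phi)$ and $\cN_E(\phi)$ are compact.
\end{lemma}
\begin{proof}
The set $\cD_0:=\{g\in\cD(\phi):g(0)=\phi(0)\}$ is compact. Indeed, by Montel's Theorem any sequence of pairs $(g,\psi_g)$ has a subsequence converging to a pair of self-maps whose composition is~$\phi$, and these are univalent by Hurwitz's Theorem.

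Let $g\in\cD_0$ map $\D$ onto~$\Omega$. We look for $f=g\circ m$ with an automorphism~$m$, so that $\psi_f=m^{-1}\circ\psi_g$. The requirements on $\psi_f$ read
$$
m(\tau)=\psi_g(\tau),\quad m(\sigma_*)=\psi_g(\sigma_*),\quad\text{and}\quad |m'(1)|=|\psi_g'(1)|\,\phi'(1)^{-\theta}\ \text{ if }\tau=1.
$$
Since $\psi_g(\tau)\ne\psi_g(\sigma_*)$, they determine a unique~$m$. By Lemma~\ref{LM_contact}, $m$ depends continuously on $(g,\theta)$. Moreover $f(\tau)=\tau$, and $f'(1)=\phi'(1)^{1-\theta}\le1$ if $\tau=1$, so $f\in\cN(\phi)$.

Every $f\in\cN(\phi)$ arises in this way, because for $\tau=1$ the numbers $f'(1)$ and $\psi_f'(1)$ lie in $(0,1]$ and have product $\phi'(1)$. So $\cN(\phi)$ is a continuous image of $\cD_0\times[0,1]$. Its subset $\cN_E(\phi)$ is closed by Lemma~\ref{LM_contact}(b).
\end{proof}

For $f,g\in\cN(\phi)$ write $f\preceq g$ if $f=g\circ\chi$ with $\chi\in\U_\tau$. This relation is transitive, and $\phi\preceq f\preceq\id$ for every~$f$. By Lemma~\ref{LM_contact}, $f\preceq g$ holds if and only if $f(\D)\subset g(\D)$ and, in case $\tau=1$, $f'(1)\le g'(1)$. Both conditions survive passage to the limit in~$\cN(\phi)$, so the relation is closed. Define a continuous function on $\cN(\phi)$ by
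$$
N(f):=\begin{cases}\log\rad\big(f(\D),\phi(0)\big)&\text{if }\tau=0,\\ \log\rad\big(f(\D),\phi(0)\big)+\log f'(1)&\text{if }\tau=1.\end{cases}
$$
Then
\begin{equation}\label{EQ_strict}
f\preceq g,\ f\neq g\quad\Longrightarrow\quad N(f)<N(g).
\end{equation}
Indeed, each term of~$N$ is non-decreasing. If $N(f)=N(g)$, then $\chi$ is an automorphism fixing $\tau$ and~$\sigma_*$, with $\chi'(1)=1$ in case $\tau=1$, and so $\chi=\id$.

The next lemma is a version of the multi-parameter families of \cite[Lemma~5.5]{G1} and \cite[Section~5]{G2}, with no regularity assumption.

\begin{lemma}\label{LM_multi}
Let $\sigma_1,\ldots,\sigma_n$, $n\ge2$, be boundary fixed points of~$\phi$ listed counter-clockwise, and let $L_j:=(\sigma_j,\sigma_{j+1})$, $\sigma_{n+1}:=\sigma_1$. There is a continuous family of simply connected domains $\Omega_a$, $a\in[0,1]^n$, with
$$
\phi(\D)=\Omega_{(0,\ldots,0)}\subset\Omega_a\subset\Omega_{(1,\ldots,1)}=\D,
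$$
such that every conformal map $h$ of~$\D$ onto~$\Omega_a$ satisfies
$$
\psi_h\in\cC(L_j)\ \text{ if }a_j=0,\qquad h\in\cC(L_j^h)\ \text{ if }a_j=1 .
$$
\end{lemma}
\begin{proof}
Take $(D_t)$ from Remark~\ref{RM_Dt}. Put $\Sigma:=\bigcup_j\phi([0,\sigma_j))\subset D_0$, $S_j:=S_\phi(L_j)$, and
$$
\Omega_a:=\Sigma\cup\bigcup_{j=1}^n\big(D_{a_j}\cap S_j\big).
$$
Let $X$ be the complement of~$\D$ in the Riemann sphere. For fixed~$t$, the sets $X_j(t):=X\cup(S_j\setminus D_t)$ are closed, any two of them intersect exactly in the connected set~$X$, and their union is the complement of~$D_t$, which is connected. Hence each $X_j(t)$ is connected. So the complement $\bigcup_jX_j(a_j)$ of~$\Omega_a$ is closed and connected. The set $\Omega_a$ is connected too, since a path in~$D_{a_j}$ from a point of $D_{a_j}\cap S_j$ to~$\phi(0)$ stays in~$S_j$ until it reaches~$\Sigma$. Thus $\Omega_a$ is a simply connected domain.

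Let $a^{(k)}\to a$. Each point of~$\D$ lies in~$D_0$ or in some~$S_j$, so at such points the two conditions of kernel convergence are inherited from~$(D_t)$. A point $w\in\partial\Omega_a\cap\UC$ lies outside every~$\Omega_{a^{(k)}}$, while each disk centered at~$w$ meets $\Omega_{a^{(k)}}$ for large~$k$. Such a disk then meets $\partial\Omega_{a^{(k)}}$. This proves continuity.

The last assertion is Lemma~\ref{LM_local} for the pairs of divisors $(\phi,h)$ and $(h,\id)$.
\end{proof}

For an arc $L=(\sigma,\sigma')$ with endpoints different from~$\tau$ define
$$
\ell(L):=\begin{cases}\omega(0,L)&\text{if }\tau=0,\\ H(\sigma')-H(\sigma)&\text{if }\tau=1,\end{cases}\qquad H(z):=i\,\frac{1+z}{1-z}.
$$
Note that $\ell(L)<0$ when $\tau\in L$. The sum of~$\ell$ over the arcs of any partition of~$\UC$ equals $1$ if $\tau=0$, and $0$ if $\tau=1$. The following is Loewner's Lemma together with its half-plane form; cf. \cite[Section~5]{G2}.

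\begin{lemma}\label{LM_Loewner}
Let $\chi\in\U_\tau$ and $L$ be as in Lemma~\ref{LM_arc}, and suppose that $\tau$ is not an endpoint of $L$ or of~$\chi(L)$. If $\tau\in L$, suppose also that $\chi'(\tau)=1$. Then $\ell(\chi(L))\ge\ell(L)$.
\end{lemma}
\begin{proof}
For $\tau=0$ put $z=0$ in Lemma~\ref{LM_arc}(a). For $\tau=1$ pass to~$\UH$ by means of~$H$. Then $\chi(iy)/(iy)\to\beta\ge1$ as $y\to+\infty$, so for every bounded interval~$I$,
$$
\pi y\,\omega(iy,I)\to|I|,\qquad \pi y\,\omega(\chi(iy),I)\to|I|/\beta .
$$
By Remark~\ref{RM_sectors}, $\infty\in L$ if and only if $\infty\in\chi(L)$. If $\infty\notin L$, Lemma~\ref{LM_arc}(a) gives $|\chi(L)|\ge\beta|L|\ge|L|$. If $\infty\in L$, then $\beta=1$, and the same inequality, rewritten for the complementary intervals, gives $-\ell(\chi(L))\le-\ell(L)$.
\end{proof}

We can now split~$\phi$ while keeping finitely many points fixed.

\begin{lemma}\label{LM_split}
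Let $E\subset\UC\setminus\{\tau\}$ be a finite set of boundary fixed points of~$\phi$ containing~$\sigma_*$. Let $\rho:\cN(\phi)\to\R$ be continuous, with $\rho(\phi)<0<\rho(\id)$. Then $\rho$ vanishes at some point of~$\cN_E(\phi)$.
\end{lemma}
\begin{proof}
If $E=\{\sigma_*\}$, then $\cN_E(\phi)$ contains the path $t\mapsto f_{D_t,t}$ from $\phi$ to~$\id$, and we are done. Otherwise apply Lemma~\ref{LM_multi} to $E=\{\sigma_1,\ldots,\sigma_n\}$, numbered so that $1\in L_n$ in case $\tau=1$. Put
$$
h_a:=f_{\Omega_a,a_n},\qquad V_j(a):=\ell\big(L_j^{h_a}\big)-\ell(L_j).
$$
Then $h_{(0,\ldots,0)}=\phi$ and $h_{(1,\ldots,1)}=\id$. The functions $V_j$ are continuous by Lemmas \ref{LM_compact} and~\ref{LM_contact}(b), and $\sum_jV_j=0$. Moreover,
\begin{equation}\label{EQ_faces}
V_j(a)\ge0\ \text{ if }a_j=0,\qquad V_j(a)\le0\ \text{ if }a_j=1 .
\end{equation}
To see this, apply Lemma~\ref{LM_Loewner} to $\psi_{h_a}$ on~$L_j$ in the first case, and to $h_a$ on~$L_j^{h_a}$ in the second. The extra hypothesis of that lemma is needed only for $\tau=1$ and $j=n$. It holds because $\psi_{h_a}'(1)=\phi'(1)^{a_n}$ and $h_a'(1)=\phi'(1)^{1-a_n}$.

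Let $\Pi:\R\to[0,1]$ be the nearest point projection. By Brouwer's Theorem there is $a\in[0,1]^n$ such that
$$
a_j=\Pi\big(a_j+V_j(a)-\rho(h_a)\big),\qquad j=1,\ldots,n.
$$
With $r:=\rho(h_a)$, this implies
\begin{equation}\label{EQ_fixed}
V_j(a)\le r\ \text{ if }a_j<1,\qquad V_j(a)\ge r\ \text{ if }a_j>0 .
\end{equation}
Suppose that $r<0$. By \eqref{EQ_faces} and~\eqref{EQ_fixed}, all $V_j(a)\le0$, with strict inequality whenever $a_j<1$. As the sum is zero, $a=(1,\ldots,1)$, and so $r=\rho(\id)>0$, a contradiction. In the same way, $r>0$ would force $a=(0,\ldots,0)$ and $r=\rho(\phi)<0$.

Hence $r=0$. Then all $V_j(a)\le0$, and therefore all $V_j(a)=0$. Since $\psi_{h_a}$ fixes~$\sigma_*$, it fixes every point of~$E$.
\end{proof}

\begin{lemma}\label{LM_chain}
Let $F\subset\UC\setminus\{\tau\}$ be any set of boundary fixed points of~$\phi$ containing~$\sigma_*$, and let $f,g\in\cN_F(\phi)$ with $f\preceq g$. Then there is a continuous path $[0,1]\ni t\mapsto f_t\in\cN_F(\phi)$ from $f$ to~$g$ such that $f_s\preceq f_t$ for $s\le t$, and $N(f_t)$ is an affine function of~$t$.
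\end{lemma}
\begin{proof}
We may assume that $f\ne g$, so $N(f)<N(g)$. Let $c:=(N(f)+N(g))/2$. For finite sets~$E$ with $\sigma_*\in E\subset F$, consider the compact sets
$$
K_E:=\{k\in\cN_E(\phi):\ f\preceq k\preceq g,\ N(k)=c\}.
$$
We claim that they are not empty. By Lemma~\ref{LM_contact}(a), the map $\chi:=g^{-1}\circ f\in\U_\tau$ fixes every point of~$F$. Given $h\in\cN(\chi)$, put $k:=g\circ h$ and $\eta:=h^{-1}\circ\chi=k^{-1}\circ f$. Then $k$ and $\psi_k=\eta\circ\psi_f$ belong to~$\U_\tau$, and Lemma~\ref{LM_contact}(a) gives $\psi_k(\sigma)=\eta(\sigma)$ for $\sigma\in F$. Thus $k\in\cN(\phi)$ and $f\preceq k\preceq g$, and $k\in\cN_E(\phi)$ whenever $h\in\cN_E(\chi)$. The claim follows from Lemma~\ref{LM_split}, applied to~$\chi$ with $\rho(h):=N(g\circ h)-c$.

Since $K_E\cap K_{E'}=K_{E\cup E'}$, all the sets $K_E$ have a common element $f_{1/2}\in\cN_F(\phi)$. Put $f_0:=f$, $f_1:=g$, and repeat the construction for the pairs $(f_0,f_{1/2})$, $(f_{1/2},f_1)$, and so on. This defines an increasing family $(f_t)$ for dyadic~$t$, with $N(f_t)$ affine.

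Fix a metric on the compact space~$\cN(\phi)$. As $\preceq$ is closed, \eqref{EQ_strict} shows that the distance between $k\preceq k'$ tends to zero uniformly as $N(k')-N(k)\to0$. So $t\mapsto f_t$ is uniformly continuous, and its extension to $[0,1]$ is the required path.
\end{proof}

\section{Proofs of the main results}\label{S_proofs}
\subsection{Proof of Theorem~\ref{TH_embed}}
We may assume that $\tau\in\{0,1\}$. Choose $\sigma_*\in F$. Suppose that $(f_t)_{t\in[0,1]}$ is a non-decreasing family in $\cN_F(\phi)$ with $f_0=\phi$ and $f_1=\id$. Put $f_t:=\id$ for $t>1$, and
\begin{equation}\label{EQ_family}
\varphi_{s,t}:=f_t^{-1}\circ f_s,\qquad t\ge s\ge0 .
\end{equation}
These maps lie in~$\U_\tau$ and satisfy EF1 and~EF2, and $\varphi_{0,t}=\psi_{f_t}$; in particular $\varphi_{0,1}=\phi$. By Lemma~\ref{LM_contact} they fix each $\sigma\in F$, and are regular at~$\sigma$ if $\phi$ is. Taking for $(f_t)$ the path from Lemma~\ref{LM_chain} proves the first assertion.

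\medskip\noindent\textit{Case} (A). Let $\sigma_0\in F$ be regular. Following \cite{GorDiff} and \cite[Section~4]{G1}, we control the dependence on time by the multiplier at~$\sigma_0$. For the path just chosen, $t\mapsto\log\varphi_{0,t}'(\sigma_0)$ is continuous by Lemma~\ref{LM_contact}(c). It is strictly increasing on $[0,1]$, because $\varphi_{s,t}\in\U_\tau\setminus\{\id\}$ for $s<t\le1$. After a change of parameter we therefore have $\varphi_{s,t}'(\sigma_0)=\phi'(\sigma_0)^{t-s}$ for $s\le t\le1$.

Pass to~$\UH$ so that $\sigma_0=\infty$, and $\tau=i$ or $\tau=0$ according as $\tau$ is an interior or a boundary point. For $u<t\le1$ and $\delta:=(t-u)\log\phi'(\sigma_0)$, where $\phi'(\sigma_0)$ still denotes the multiplier, we can write
$$
\varphi_{u,t}(z)=e^{-\delta}z+(1-e^{-\delta})Q(z)
$$
with a Pick function~$Q$. If $\tau=i$, then $Q(i)=i$. If $\tau=0$, then either $Q\equiv0$, or $Q$ is a self-map of~$\UH$ with a regular fixed point at~$0$ of multiplier at most~$1$, in which case \eqref{EQ_Julia} gives $|Q(i)|^2\le\Im Q(i)$. In all cases $|Q(i)|\le1$. By~\eqref{EQ_Pick}, on each compact set $K\subset\UH$,
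$$
|\varphi_{u,t}(w)-w|\le\delta\,|Q(w)-w|\le C\,(t-u),
$$
where $C$ depends only on $K$ and~$\phi$. For fixed~$z$ the points $w=\varphi_{s,u}(z)$ stay in a compact set. So EF3 holds with constant~$\kappa$.

\medskip\noindent\textit{Case} (B). Pass to~$\UH$ by means of~$H$. Then $\tau=\infty$ and $F\subset(-b,b)$ for some $b>0$. The set $K:=\{\psi_f(i):f\in\cN(\phi)\}\subset\UH$ is compact. Choose $\alpha\in(0,\pi/2)$ such that the harmonic measures of $(-\infty,-b)$ and of $(b,+\infty)$ are at least $2\alpha/\pi$ on~$K$, and put $M:=2\diam K/\sin\alpha$. Let $E=\{x_1<\ldots<x_n\}$ be a finite subset of~$F$ containing~$\sigma_*$.

\smallskip\noindent\textit{Step 1. There is $k\in\cN_E(\phi)$ such that $\psi_k\in\cC((-\infty,x_1))$ and $k\in\cC((x_n,+\infty))$.}

Apply Lemma~\ref{LM_multi} to the $n+1$ points $x_1,\ldots,x_n,\infty$, so that $L_n=(x_n,+\infty)$ and $L_{n+1}=(-\infty,x_1)$. Fix $a_n:=1$ and $a_{n+1}:=0$, and put $h_a:=f_{\Omega_a,0}$. By Lemma~\ref{LM_Loewner}, the continuous functions $V_j(a):=\ell(L_j^{h_a})-\ell(L_j)$, $j<n$, satisfy~\eqref{EQ_faces}. By the Poincar\'e\,--\,Miranda Theorem they have a common zero $(a_1,\ldots,a_{n-1})$; for $n=1$ there is nothing to choose. Take $k:=h_a$.

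\smallskip\noindent\textit{Step 2. There is a non-decreasing family $(f_t)_{t\in[0,1]}$ in $\cN_E(\phi)$ with $f_0=\phi$, $f_1=\id$, such that $z(t):=\psi_{f_t}(i)$ satisfies}
\begin{equation}\label{EQ_Lip}
|z(t)-z(s)|\le M|t-s| .
\end{equation}

By Lemma~\ref{LM_chain}, there is a continuous non-decreasing path $(f_t)$ in $\cN_E(\phi)$ from $\phi$ to~$\id$ with $f_{1/2}=k$. Define $\varphi_{s,t}$ by~\eqref{EQ_family}, and consider the Pick functions $P_{s,t}:=\varphi_{s,t}-\id$. Note that $z(t)-z(s)=P_{s,t}(z(s))$.

Let $s\le t\le1/2$. As $\varphi_{0,1/2}=\psi_k$, two applications of Lemma~\ref{LM_arc}(b) give $\varphi_{s,t}\in\cC((-\infty,x_1))$. So $P_{s,t}$ is real on $(-\infty,x_1)$, and by Lemma~\ref{LM_arc}(a) it tends to~$0$ at~$x_1$. Unless it vanishes identically, it is therefore negative on this interval, and the Maximum Principle gives
$$
\arg P_{s,t}(z)\ge\pi\,\omega\big(z,(-\infty,-b)\big)\ge2\alpha,\qquad z\in K.
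$$
Thus $z(t)-z(s)$ lies in the sector $2\alpha\le\arg w\le\pi$, where $|w|\sin\alpha\le\Re\big(e^{-i(\pi/2+\alpha)}w\big)$. Summing over partitions, we see that the curve $z|_{[0,1/2]}$ has length at most~$M/2$. The same bound holds on $[1/2,1]$, by the symmetric argument with $\varphi_{1/2,1}=k$ and $(x_n,+\infty)$. A parameter proportional to the arc length of~$z$ gives~\eqref{EQ_Lip}.

\smallskip\noindent\textit{Step 3. Conclusion.}
The families described in Step~2 form a non-empty closed subset of the compact product space $\cN(\phi)^{[0,1]}$. Since $M$ does not depend on~$E$, this subset decreases as $E$ grows. Hence one family $(f_t)$ serves for all~$E$, that is, it lies in~$\cN_F(\phi)$. Define $\varphi_{s,t}$, $P_{s,t}$ and $z(t)$ for this family, and fix $\zeta\in\UH$. The hyperbolic distance from $\varphi_{s,u}(\zeta)$ to $z(u)=\varphi_{s,u}(z(s))\in K$ does not exceed that from $\zeta$ to $z(s)\in K$. So the points $\varphi_{s,u}(\zeta)$ stay in a compact set. By \eqref{EQ_Pick} and~\eqref{EQ_Lip},
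$$
|\varphi_{s,t}(\zeta)-\varphi_{s,u}(\zeta)|=\big|P_{u,t}(\varphi_{s,u}(\zeta))\big|\le C\,\big|P_{u,t}(z(u))\big|\le CM(t-u),
$$
with $C$ independent of $s\le u\le t$. This is EF3 with constant~$\kappa$.\qed

\subsection{Proof of Theorem~\ref{TH_main}}
If $F$ is uncountable, then $\Sg=\{\id\}$ and there is nothing to prove. Let $F$ be at most countable, and define $\cM_\Sg$ as in Remark~\ref{RM_cone}. It is a convex cone, since each of its defining conditions is preserved by linear combinations with non-negative coefficients. For $G\in\cM_\Sg$, outside a single null set of values of~$t$ the limits $G'(\sigma,t)$ exist finitely for all $\sigma\in F$. So (i) follows from \cite[Theorem~1]{CDP} and~\eqref{EQ_BP}.

By parts (2) and~(3) of Theorem~\ref{TH_known}, a Herglotz vector field~$G$ belongs to $\cM_\Sg$ if and only if $(\varphi^G_{s,t})\subset\Sg$. This gives~(iii). Together with part~(1), it reduces (ii) to finding, for each $\phi\in\Sg\setminus\{\id\}$, an evolution family in~$\Sg$ with $\varphi_{0,1}=\phi$.

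Let $\xi$ be the Denjoy\,--\,Wolff point of~$\phi$, so that $\phi\in\U_\xi[F]\subset\Sg$. If $F\setminus\{\xi\}\neq\emptyset$, apply case~(A) of Theorem~\ref{TH_embed} to $\xi$ and $F\setminus\{\xi\}$. If $F\subset\{\xi\}$ and $\xi\in\UC$, use Theorem~\ref{TH_known}(4). In the remaining case $F=\emptyset$, and we may assume that $\xi=0$. With $\gamma:=\arg\phi'(0)$, Theorem~\ref{TH_classical} gives an evolution family $(\varphi^*_{s,t})\subset\U_0$ with $\varphi^*_{0,1}=e^{-i\gamma}\phi$. Take $\varphi_{s,t}(z):=e^{i\gamma t}\varphi^*_{s,t}(e^{-i\gamma s}z)$.\qed

\subsection{Proof of Theorem~\ref{TH_examples}(i)}
We remove from~$\D$ a single slit that sweeps back and forth along the circle. It can be erased in only one order, and erasing it forces the fixed point to oscillate.

Let $r_n:=n/(n+1)$ and $\theta_n:=(-1)^n/n$ for $n\ge1$. Choose a continuous $\vartheta:[0,1]\to\R$ with $\vartheta(r_n)=\theta_n$ and $\vartheta(1)=0$. Then $Z(re^{it}):=re^{i(t+\vartheta(r))}$ is a homeomorphism of~$\overline\D$. For numbers $\delta_n\in(0,1)$, to be chosen below, put
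$$
A_n:=\{r_ne^{it}:\ \delta_n\le t\le2\pi-\delta_n\}.
$$
Join $A_n$ to $A_{n+1}$ by an arc that is a straight segment in the coordinates $(r,t)$. For odd~$n$ it connects the ends with $t<\pi$, and for even~$n$ the ends with $t>\pi$. The result is a simple half-open arc, closed in~$\D$ and disjoint from~$[0,1)$. Let $\Gamma:[0,1)\to\D$ be an injective parametrization of its image under~$Z$, and put
$$
U_c:=\D\setminus\Gamma([c,1)),\qquad 0\le c\le1.
$$
In the one-point compactification of~$\D$, which is a sphere, $\Gamma$ becomes a Jordan arc ending at the added point. So the simply connected domains between $U_0$ and~$\D$ are exactly the domains~$U_c$.

The curve $\gamma:=Z([0,1))\subset U_0$ ends at~$1$. By Lemma~\ref{LM_length}, its preimage under any conformal map of~$\D$ onto~$U_c$ ends at a point of~$\UC$. Let $\phi$ map $\D$ conformally onto~$U_0$, with $\phi(0)=0$, in such a way that $\phi^{-1}(\gamma)$ ends at~$1$. By Lindel\"of's Theorem, $\phi(1)=1$.

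Let $c_n$ be the moment at which $\Gamma$ enters $Z(A_n)$. Let $g_n$ be the conformal map of~$\D$ onto $U_{c_n}$ with $g_n(0)=0$ and $g_n'(0)>0$, and let $\xi_n$ be the endpoint of $g_n^{-1}(\gamma)$. Again by Lindel\"of's Theorem, $\xi_n=\psi_{g_n}(1)$.

\smallskip\noindent\textbf{Claim.} \textit{If $\delta_n$ is small enough, then $|\xi_n-e^{i\theta_n}|\le2^{-n}$, whatever the numbers $\delta_m$, $m\neq n$, are.}

\smallskip
The domain $U_{c_n}$ contains the disk $r_n\D$ and meets its boundary only along the arc $\{r_ne^{it}:|t-\theta_n|<\delta_n\}$. Given $\varepsilon\in(0,1/2)$, choose $r<r_n$ such that $Z([r,r_n])$ lies within $\varepsilon/2$ of $r_ne^{i\theta_n}$. If $\delta_n<\varepsilon/2$, then every path in $U_{c_n}$ from $0$ to a point of $Z([r,1))$ comes within~$\varepsilon$ of the point $w:=r_ne^{i(\theta_n+\delta_n)}\notin U_{c_n}$. Lemma~\ref{LM_length} with $d=1/2$ gives
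$$
\big|\xi_n-g_n^{-1}(Z(r))\big|\le18\big/\sqrt{\log(1/(2\varepsilon))}.
$$
Along any sequence of choices of $(\delta_m)$ with $\delta_n\to0$ we have $U_{c_n}\to r_n\D$. Hence $g_n^{-1}(Z(r))\to Z(r)/r_n$ as $\delta_n\to0$, uniformly in the other~$\delta_m$. Since $|Z(r)/r_n-e^{i\theta_n}|\le\varepsilon$, the Claim follows by taking $\varepsilon$ small.

\smallskip
Choose all $\delta_n$ as in the Claim. Then
\begin{equation}\label{EQ_var}
\sum_n|\xi_{n+1}-\xi_n|=+\infty .
\end{equation}
Let $(\varphi_{s,t})$ be any evolution family with $\varphi_{0,1}=\phi$. For $t\le1$, the map $\varphi_{t,1}$ is a divisor of~$\phi$ with cofactor $\varphi_{0,t}$, so $\varphi_{0,t}(1)\in\UC$ exists by Lemma~\ref{LM_contact}. By Theorem~\ref{TH_known}(1), the functions $\varphi_{0,t}(0)\in\D$ and $\varphi_{0,t}'(0)\ne0$ are absolutely continuous in $t\in[0,1]$. In particular,
$$
\rad\big(\varphi_{t,1}(\D),0\big)=\big(1-|\varphi_{0,t}(0)|^2\big)\,|\phi'(0)|\big/|\varphi_{0,t}'(0)|
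$$
is continuous in~$t$. Each $\varphi_{t,1}(\D)$ is one of the domains~$U_c$, and $\rad(U_c,0)$ is strictly increasing in~$c$. So there are $t_1<t_2<\ldots<1$ with $\varphi_{t_n,1}(\D)=U_{c_n}$.

Let $m_t$ be the automorphism of~$\D$ for which $m_t\circ\varphi_{0,t}$ fixes~$0$ and has derivative at~$0$ equal to a positive multiple of~$\phi'(0)$. Its zero and its rotation factor are absolutely continuous in~$t$. Moreover, $g_n=\varphi_{t_n,1}\circ m_{t_n}^{-1}$, and hence $\xi_n=m_{t_n}(\varphi_{0,t_n}(1))$. If $t\mapsto\varphi_{0,t}(1)$ had bounded variation on $[0,1]$, then so would $t\mapsto m_t(\varphi_{0,t}(1))$. This contradicts~\eqref{EQ_var}.\qed

\subsection{Proof of Theorem~\ref{TH_examples}(ii)}
We lift the previous example to~$\UH$ by $z\mapsto e^{iz}$. Every $f\in\U_0$ with $f(1)=1$ has a lift $\tilde f$, defined by $e^{i\tilde f(z)}=f(e^{iz})$ and $\tilde f(0)=0$. It belongs to~$\U_\infty$, commutes with $z\mapsto z+2\pi$, and fixes each point of $F:=2\pi\Z$. As $\Im z\to+\infty$, the difference $\tilde f(z)-z$ has a finite limit with imaginary part $-\log|f'(0)|$.

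Let $\Phi:=\tilde\phi$. We use Section~\ref{S_lemmas} for~$\phi$ with $(\tau,\sigma_*)=(0,1)$, and for~$\Phi$ with $(\tau,\sigma_*)=(\infty,0)$. Let $h_c\in\cN_F(\Phi)$ be the lift of the element of $\cN(\phi)$ with image~$U_c$. Then
\begin{equation}\label{EQ_T}
\Im\big(h_c(z)-z\big)\to-\log\rad(U_c,0)\qquad\text{as }\Im z\to+\infty .
\end{equation}

It suffices to show that every $f\in\cN_F(\Phi)$ is one of the maps~$h_c$. Indeed, let $(\Psi_{s,t})\subset\U_\infty$ be an evolution family that fixes~$F$ pointwise, with $\Psi_{0,1}=\Phi$. Then $\Psi_{t,1}\in\cN_F(\Phi)$, so all $\Psi_{s,t}$ with $t\le1$ commute with $z\mapsto z+2\pi$. Stopped at time~$1$, they descend to an evolution family in~$\D$ with $\varphi_{0,1}=\phi$ and $\varphi_{0,t}(1)\equiv1$, contrary to part~(i).

The lifts of~$\Gamma$ are disjoint translates $\Gamma_j$, $j\in\Z$, of one curve. Number them so that $\Gamma_j$ accumulates at $2\pi j+\pi$. Then $\Gamma_j$ is the only one of them that meets the sector $S_\Phi((2\pi j,2\pi j+2\pi))$. The images of the divisors of~$\Phi$ are exactly the domains
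$$
\UH\setminus\bigcup_{j\in\Z}\Gamma_j([a_j,1)),\qquad a_j\in[0,1].
$$
As $\Phi$ has multiplier~$1$ at~$\infty$, an element of $\cN(\Phi)$ is determined by its parameters~$(a_j)$. Suppose, then, that the parameters of some $f\in\cN_F(\Phi)$ are not all equal, and fix~$c$ with $\inf a_j<c<\sup a_j$.

Let $k\in\cN(\Phi)$ have parameters $\min\{a_j,c\}$, and put
$$
\chi_1:=f^{-1}\circ k,\quad \chi_2:=h_c^{-1}\circ k,\quad x_j:=\psi_k(2\pi j),\quad p_j:=2\pi j-x_j .
$$
The maps $\chi_1,\chi_2\in\U_\infty$ are not onto, so the Pick functions $P_\nu:=\chi_\nu-\id$, $\nu=1,2$, are not real constants. By Lemma~\ref{LM_contact}(a), $\chi_\nu(x_j)=2\pi j$. By Lemma~\ref{LM_local}, for each~$j$ at least one of $\chi_1,\chi_2$ belongs to $\cC((x_j,x_{j+1}))$. In view of Lemma~\ref{LM_arc}(a),
\begin{equation}\label{EQ_one}
\text{on $(x_j,x_{j+1})$, one of $P_1,P_2$ increases strictly from $p_j$ to $p_{j+1}$.}
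\end{equation}
In particular, $(p_j)$ is strictly increasing. Let $p_-<p_+$ be its limits as $j\to-\infty$ and $j\to+\infty$.

We show that these limits are finite. The maps $z\mapsto k(z+x_j)-2\pi j$ belong to the compact set $\cN(\Phi)$, and their cofactors are $z\mapsto\psi_k(z+2\pi j)-x_j$. By Lemma~\ref{LM_contact}(b), it follows that $\inf_j(x_{j+1}-x_j)>0$, so $x_j\to\pm\infty$ as $j\to\pm\infty$. It also follows that, with $P_0:=\psi_k-\id$ and $p(x):=p_{\lfloor x/2\pi\rfloor}$,
$$
\sup_{x\in\R}|P_0(x+i)+p(x)|<+\infty .
$$
The non-negative harmonic function $\Im P_0$ is thus bounded on the line $\Im z=1$, and it is $o(y)$ at $z=iy$ as $y\to+\infty$. So above that line it is the Poisson integral of a bounded function. The conjugate of a bounded function belongs to BMO \cite[Chapter~VI, Theorem~1.5]{Garnett}. Hence $\Re P_0(\cdot+i)$, and with it~$p$, belongs to $\mathrm{BMO}(\R)$. The difference of the means of~$p$ over $[0,X]$ and $[-X,0]$ is therefore bounded. As $X\to+\infty$ it tends to $p_+-p_-$, so $p_\pm$ are finite.

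Now consider the holomorphic functions
$$
B_\pm:=\frac{P_1-p_\pm}{P_1-p_\pm+i}\cdot\frac{P_2-p_\pm}{P_2-p_\pm+i}\,.
$$
Since $|w/(w+i)|\le\min\{1,|w|\}$ for $\Im w\ge0$, they are bounded by~$1$. By~\eqref{EQ_one}, the upper limits of $|B_\pm|$ on $(x_j,x_{j+1})$ tend to zero uniformly as $j\to\pm\infty$. The harmonic measure of any half-line at~$iy$ tends to $1/2$ as $y\to+\infty$, so the Two Constants Theorem gives $B_\pm(iy)\to0$. Thus for large~$y$ one of the numbers $P_1(iy)$, $P_2(iy)$ is close to~$p_+$ and one is close to~$p_-$. Since $p_-\neq p_+$, both stay bounded and both have imaginary parts tending to zero.

From $f\circ\chi_1=h_c\circ\chi_2$ and~\eqref{EQ_T} we conclude that $\Im(f(z)-z)\to-\log\rad(U_c,0)$ along the curve $z=\chi_1(iy)$. The hyperbolic distance between $\chi_1(iy)$ and~$iy$ tends to zero, so Harnack's inequality gives
$$
\lim_{y\to+\infty}\Im\big(f(iy)-iy\big)=-\log\rad(U_c,0).
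$$
This holds for every $c\in(\inf a_j,\sup a_j)$. But the left-hand side does not depend on~$c$, while the right-hand side is strictly decreasing in~$c$. This contradiction completes the proof.\qed

\end{document}
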